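\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Universal Coding of Stationary Tree Sources, and the Failure of the Shannon--McMillan--Breiman Theorem on Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lossless compression of marked binary trees when the only hypothesis on the source is stationarity. The grammar-based code of Zhang, Yang and Kieffer, adapted to marks, is shown to be universal in the mean for all such sources. The almost sure part of the classical theory, however, is false on trees. We construct a stationary ergodic binary source, with entropy rate arbitrarily close to one, whose information per vertex has lower limit zero with probability one. The source can be chosen to defeat any given code, so no code is almost surely universal. A symmetrized version answers in the negative the question, left open by Ye and Berger, whether the asymptotic equipartition property on trees holds almost surely. The failure has a sharp threshold. If the normalized block entropies $H_n$ and their limit $h$ satisfy $\sum_n|H_n-h|/n<\infty$, the Shannon--McMillan--Breiman theorem holds, and the weight $1/n$ cannot be replaced by any weight that is $o(1/n)$.
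\end{abstract}

\section{Introduction}

The compression theory of strings rests on three facts about a stationary ergodic source. The source has an entropy rate. Its information per symbol converges to this rate almost surely, which is the Shannon--McMillan--Breiman (SMB) theorem. Finally, one code, for instance a grammar-based code \cite{KY}, attains the rate almost surely without knowledge of the source. Zhang, Yang and Kieffer \cite{ZYK} proposed building such a theory for structures, and began with binary trees. Their code and its successors \cite{GHLS,MNSW} are analyzed under hypotheses, such as domination, that compare the probability of a tree with the probabilities of its parts. Here we determine which of the three facts survive on trees when stationarity is the only hypothesis. We first fix the setting. Logarithms are to base two, except for $\ln$.

{\it The Tree.} Let $\Gamma$ be the group generated by three involutions $\sigma_1,\sigma_2,\sigma_3$, with no other relation. Joining each $v\in\Gamma$ to $v\sigma_i$ by an edge labeled $i$ gives the infinite tree $\T$ in which all degrees are three. Its root $o$ is the identity, and three infinite binary trees hang from $o$. Write $u\sim v$ for adjacency and $|v|$ for the distance from $o$ to $v$, and call $v$ even or odd according to $|v|$. The even vertices form a subgroup $\Gamma_0$. Acting by left multiplication, $\Gamma_0$ is transitive on the even vertices and on the odd vertices. The ball of radius $k$ about $v$ is $B_k(v)$, and $B_k=B_k(o)$. It has $V_k=3\cdot2^k-2$ vertices.

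{\it Stationary Tree Sources.} A {\it field} is a family $X=(X_v:v\in\T)$ of random marks from an alphabet $\A$ of finite size $q\ge2$. It is {\it stationary} if $X\circ g=(X_{gv})_v$ has the law of $X$ for every $g\in\Gamma_0$. It is {\it ergodic} if, in addition, every $\Gamma_0$-invariant event has probability zero or one. For finite $F\subset\T$, let $\iota(F)$ be minus the logarithm of the probability of the observed marking $X_F$, and put
$$I_n=\iota(B_n)/V_n,\qquad H_n=\E I_n .$$
A stationary field may behave differently on the two parity classes, so {\it the radius $n$ is always even}. The marked trees $X_{B_n}$ form a structure source in the sense of \cite{ZYK}, the size of a tree being its number of vertices.

{\it Example 1.} A field whose law is invariant under all parity-preserving automorphisms of $\T$ is stationary. Such fields are called PPG-invariant in \cite{YB}. They include the stationary reversible Markov chains indexed by $\T$, and hidden Markov fields built on them.

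{\it Example 2.} Binary marks can be traded for shape, by attaching to each vertex one of the two ordered binary trees with three leaves. A binary field may therefore also be read as a source of unmarked trees.

{\it Universal Codes.} A code $\phi$ assigns distinct binary words, satisfying the prefix condition, to the markings of the balls $B_n$. Let $L[\phi(x)]$ be the length of the word for $x$. The code is {\it universal in the mean} if $\E L[\phi(X_{B_n})]/V_n-H_n\to0$ for every stationary field. This is the notion of universality used in \cite{ZYK}. The code is {\it almost surely universal} if $L[\phi(X_{B_n})]/V_n-I_n\to0$ with probability one for every stationary ergodic field. We use Barron's lemma \cite{Bar}, which follows from the Markov inequality and the Borel--Cantelli lemma: if each $Q_n$ is a subprobability on $\A^{B_n}$, then almost surely
\begin{equation}\label{barron}
\iota(B_n)\le-\log Q_n(X_{B_n})+2\log n\quad\text{for all large }n .
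\end{equation}

{\it Earlier Work.} Berger and Ye \cite{BY} proved that invariant fields on binary trees have an entropy rate. Using results of Pemantle \cite{Pem}, Ye and Berger \cite{YB} proved that $I_n$ converges in probability for ergodic PPG-invariant fields. They left almost sure convergence open. It has since been established in special cases, notably for Markov chain fields \cite{YL}. On amenable groups the SMB theorem holds along tempered F{\o}lner sequences \cite{Lin}. Nevo and Pogorzelski \cite{NP} proved an SMB theorem on free groups, in which the windows are random horospherical sets rather than balls. The pointwise ergodic theorem does hold along spheres of even radius for bounded functions \cite{NS,Buf}, so one might expect the SMB theorem to hold along balls. A different notion of stationarity, for sparse graphs, underlies the universal code of \cite{DA}.

{\it Results.} We prove the following.
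\begin{itemize}
\item The grammar-based code is universal in the mean. For an ergodic field with entropy rate $h$, $\limsup I_n=h$ almost surely. If $\sum|H_n-h|/n<\infty$, then $I_n\to h$ almost surely (Theorem 2).
\item There is a stationary ergodic binary field with $h\ge1-\epsilon$ and $\liminf I_n=0$ almost surely. No code is almost surely universal, and the summability condition above is sharp (Theorem 3).
\item The SMB theorem also fails for ergodic PPG-invariant binary fields (Theorem 4).
\end{itemize}
The statements about the mean and the upper limit adapt familiar arguments. The counterexamples and the threshold are the main contribution.

{\it Outline of the Counterexample.} Give each vertex a clock that names one of about $M$ radii. At the named radius, we couple the three branches of the ball about that vertex so tightly that the ball carries little information. This can be done without changing the law of any smaller ball. The resulting loss of entropy rate is at most the probability that a random path, counting the radius down as it moves, meets a vertex at its named radius. The expected number of meetings is of order one, whatever the clocks are. But if the clock readings along a path perform a Cauchy random walk, the meetings come in bunches of about $\log M$, and the probability of any meeting is $O(1/\log M)$. Thus every vertex sees a collapse of information, at almost no cost in entropy rate. Time delays are used in a related way in the counterexamples of Ornstein \cite{Orn} and Tao \cite{Tao} to $L^1$ ergodic theorems. Defeating a given code by randomly chosen hidden structure is an idea familiar from Shields \cite{Shi}.

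Section II describes the code and bounds its length. Section III proves the convergence theorems. Section IV constructs the couplings and the clocks, and Section V assembles them into the counterexamples.

\section{The Grammar-Based Code for Marked Trees}

\subsection{Tree Background}

The pair $(v,k)$ and the ball $B_k(v)$ are {\it admissible} if $k+|v|$ is even. For $k\ge2$ and $u\sim v$, the {\it arm}
$$A_k(v,u)=B_{k-1}(u)\setminus B_{k-2}(v)$$
consists of the $3\cdot2^{k-2}$ vertices reached from $v$ through $u$ at distance $k-1$ or $k$. We use two facts.
\begin{itemize}
\item[(T1)] $B_k(v)$ is the disjoint union of $B_{k-2}(v)$ and the three arms $A_k(v,u)$.
\item[(T2)] For $k\ge3$, $A_k(v,u)$ is the union of the two arms $A_{k-1}(u,w)$ with $w\ne v$, and $B_{k-2}(v)=B_{k-3}(u)\cup A_{k-1}(u,v)$.
\end{itemize}
Let $N_j=\{v:|v|\le j,\ |v|\equiv j \bmod 2\}$. It has $2^{j+1}-1$ elements, and $N_{-1}$ is empty. The admissible balls of radius $k$ inside $B_n$ are those centered in $N_{n-k}$. For any field, and admissible $(v,k)$ with $k\ge2$, define
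$$c_k(v)=\sum_{u\sim v}\iota(B_{k-1}(u))-2\iota(B_{k-2}(v))-\iota(B_k(v)).$$
This is the log-likelihood ratio between the true law on $B_k(v)$ and the law that makes the three arms conditionally independent given the marks on $B_{k-2}(v)$. Hence
\begin{equation}\label{lr}
\E c_k(v)\ge0,\qquad \Pr\{c_k(v)<-t\}\le2^{-t}\quad(t\ge0).
\end{equation}
For $1\le m\le n$, put
$$G_{m,n}=\sum_{v\in N_{n-m}}\iota(B_m(v))-2\sum_{u\in N_{n-m-1}}\iota(B_{m-1}(u)).$$
This is the information in $B_n$ under a Markov approximation of the kind used in \cite{Bow}.

{\bf Lemma 1.} For every marking of positive probability,
\begin{equation}\label{ident}
\iota(B_n)=G_{m,n}-\sum_{k=m+1}^n\ \sum_{v\in N_{n-k}}c_k(v).
\end{equation}

{\it Proof.} A vertex of $N_{j-1}$ has three neighbors in $N_j$, and a vertex of $N_{j+1}\setminus N_{j-1}$ has one. So for every function $f$,
$$\sum_{v\in N_j}\sum_{u\sim v}f(u)=\sum_{u\in N_{j+1}}f(u)+2\sum_{u\in N_{j-1}}f(u).$$
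Taking $j=n-k$ and $f(u)=\iota(B_{k-1}(u))$ gives $G_{k,n}=G_{k-1,n}-\sum_{v\in N_{n-k}}c_k(v)$. Since $G_{n,n}=\iota(B_n)$, summing over $k$ proves the lemma.

\subsection{Encoding Step 1}

We now define the code $\phi_0$. It is the code of \cite{ZYK}, with marks added to the production rules. Regard $x\in\A^{B_n}$ as a rooted tree in which children are ordered by their edge labels. Let $t(v)$ be the marked ordered subtree formed by $v$ and its descendants. Call $v$ {\it new} if no vertex before $v$ in breadth-first order has the same subtree. The parent of a new vertex is new, and every level contains a new vertex. The grammar of $x$ has one variable for each of the $\nu$ new vertices. The rule for that variable lists the mark of the vertex and the variables of its children.

A child of a new vertex that is not itself new is a {\it repeat}. Let $t_1,\dots,t_r$ be the subtrees at the repeats, in breadth-first order. They occupy disjoint parts of $B_n$, and $r\le\nu+2$.

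\subsection{Encoding Step 2}

The word $\phi_0(x)$ is the concatenation of four strings.
\begin{itemize}
\item The radius $n$, in unary.
\item For each new vertex in breadth-first order, its mark, and one bit per child telling whether that child is new.
\item For each new vertex, the number of repeats having the same subtree, in unary.
\item The index of $(t_1,\dots,t_r)$ in the lexicographic list of its rearrangements, written with the least fixed number of bits.
\end{itemize}
Each string can be parsed once the preceding ones are known, and together they determine $x$. So $\phi_0$ is a code. The first three strings have total length $O(\nu)$. By the bound on the size of a type class \cite[Ch.~2]{CK} and Shannon's inequality, for every subprobability $Q$ on marked trees,
\begin{equation}\label{type}
L[\phi_0(x)]\le O(\nu)+\sum_{i=1}^r-\log Q(t_i).
\end{equation}
The implied constant depends only on $q$. Taking for $Q$ a geometric height with uniform marks shows that $L[\phi_0(x)]=O(V_n)$ for all $x$.

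\subsection{Performance Bound}

{\bf Theorem 1.} For each even $m\ge2$ there is a constant $C$, depending only on $m$ and $q$, with the following property. For every stationary field, every $n>m$, and every $x\in\A^{B_n}$ of positive probability,
$$L[\phi_0(x)]\le G_{m,n}+CV_n\frac{\log n}{n}.$$

{\it Proof.} At most $3\cdot2^{n-k}$ vertices have height greater than $k$. There are at most $(k+1)q^{2^{k+1}}$ distinct subtrees of height at most $k$. Choosing $k$ so that $2^{k+1}\log q$ is between $n/4$ and $n/2$ gives $\nu=O(V_n/n)$.

For $v\in N_{n-m}\setminus\{o\}$ with parent $u$, let
$$\beta(v)=\iota(B_m(v))-\iota(B_{m-1}(u))\ge0 .$$
This is the conditional information, given the marks on $B_{m-1}(u)$, in the {\it block} of descendants of $v$ at distance $m-1$ or $m$ from $v$. Every vertex of $N_{n-m-1}$ has two children, so $\sum_v\beta(v)\le G_{m,n}$.

Consider the subtree below a vertex $w\ne o$ of height $\ell$. Call a vertex $v\in N_{n-m}$ of this subtree {\it deep} if its distance from $w$ is at least $m$. The conditioning ball of a deep vertex lies within the subtree, at levels above its block. The blocks of the deep vertices are disjoint, and they cover all but fewer than $4^m$ vertices of the subtree. Give these remaining vertices uniform marks. Then generate the blocks from the top down, using the conditional laws of the field (or uniform marks where the condition has probability zero). By stationarity, the resulting law on marked trees depends only on $\ell$ and on the label of the edge entering $w$. Let $Q$ be the mixture of these laws with weights $2^{-\ell-1}/3$. Then
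$$-\log Q(t(w))\le\ell+O(1)+\sum_{v\text{ deep}}\beta(v).$$
Sum this over the repeats. Their heights satisfy $\sum_i2^{\ell_i}\le V_n$, so by concavity $\sum_i\ell_i\le r\log(V_n/r)=O(V_n(\log n)/n)$. The theorem now follows from (\ref{type}).

\section{Sources for Which the Information per Vertex Converges}

Fix a stationary field. A family of random variables $f(v)$, indexed by the even vertices or by the odd vertices, is {\it equivariant} if $f(gv)(X)=f(v)(X\circ g)$ for all $g\in\Gamma_0$. Its members have a common law, whose mean we write $\E f$. Let $\Lambda_jf$ be the average of $f(v)$ over $|v|=j$, for $j$ of the appropriate parity, and let $f^*=\sup_j\Lambda_j|f|$. The following lemma is a form of the spherical ergodic theorem \cite{NS}. We include the proof, which is Bufetov's \cite{Buf} application of a method of Rota \cite{Rota}.

{\bf Lemma 2.} There is an absolute constant $C$ such that every equivariant $f$ satisfies the following.
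\begin{itemize}
\item[(a)] $\|f^*\|_2\le C\|f\|_2$.
\item[(b)] If $0\le f\le1$, then $\E f^*\le C\,\E f\,(1+\ln(1/\E f))$.
\item[(c)] If $f$ is bounded and the field is ergodic, then $\Lambda_jf\to\E f$ almost surely.
\end{itemize}

{\it Proof.} We may assume $f\ge0$. Suppose first that $f$ is indexed by the even vertices. Let $o=v_0,v_1,\dots$ be a uniform nonbacktracking walk, independent of $X$. Let $\mathcal F_k$ be generated by $X\circ v_k$ and the labels of the steps after time $k$. These $\sigma$-fields decrease. By stationarity, $X\circ v_k$ is independent of all the steps. Therefore the reverse martingale $Y_k=\E[f(o)\mid\mathcal F_k]$ is the average of $f$ over the $2^k$ vertices at distance $k$ from $v_k$ that are not reached through $v_{k+1}$.

Half of these vertices are the ones averaged in $Y_{k-1}$, and the other half lie at distance $2k$ from $o$. So $R_k=\E[Y_k\mid X]$ satisfies $2R_k=R_{k-1}+\Lambda_{2k}f$. It follows that $f^*\le2\,\E[\sup_kY_k\mid X]$. Doob's $L^2$ inequality gives (a). Integrating the bound $\Pr\{\sup Y_k>t\}\le\min(1,\E f/t)$ over $0<t<1$ gives (b).

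If $f$ is bounded, then $Y_k$, $R_k$ and $\Lambda_{2k}f$ converge almost surely. Taking this limit about each even center defines an equivariant family $f_\infty$. Averaging the spheres of radius $2k$ over the centers $|v|=2$ gives a convex combination of $\Lambda_{2k-2}$, $\Lambda_{2k}$ and $\Lambda_{2k+2}$. So $f_\infty(o)$ is the average of the $f_\infty(v)$ with $|v|=2$. All these variables have the same law, so they are equal by strict convexity of $L^2$. Thus $f_\infty(o)$ is $\Gamma_0$-invariant, which proves (c).

If $f$ is indexed by the odd vertices, let $\bar f(w)$ be its average over the neighbors of the even vertex $w$. Then $\Lambda_0\bar f=\Lambda_1f$, and $\Lambda_j\bar f=\frac13\Lambda_{j-1}f+\frac23\Lambda_{j+1}f$ for even $j\ge2$. This gives $f^*\le\frac32\bar f^*$. It also expresses $\Lambda_{j+1}f$ by a recursion with contraction factor $1/2$. So all three statements pass from $\bar f$ to $f$.

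An average over $N_j$ is a convex combination of sphere averages. It is therefore bounded by $f^*$, and under the hypotheses of (c) it converges to $\E f$.

{\bf Theorem 2.} Let $X$ be stationary, and write $L_n=L[\phi_0(X_{B_n})]$.
\begin{itemize}
\item[(a)] $H_n$ converges to a limit $h$, and $\E L_n/V_n\to h$. Thus $\phi_0$ is universal in the mean.
\item[(b)] If $X$ is ergodic, then $I_n\to h$ in $L^1$, and almost surely $\limsup I_n=\limsup L_n/V_n=h$.
\item[(c)] If $X$ is ergodic and
\begin{equation}\label{dini}
\sum_n\frac{|H_n-h|}{n}<\infty,
\end{equation}
then $I_n\to h$ and $L_n/V_n\to h$ almost surely.
\end{itemize}

{\it Proof.} Let $H^{(k)}$ be the entropy of an admissible ball of radius $k$. For $k\ge1$, put $h_k=(H^{(k)}-H^{(k-1)})/(3\cdot2^{k-1})\ge0$. The definition of $c_k$ gives
$$\E c_k=3\cdot2^{k-1}(h_{k-1}-h_k).$$
By (\ref{lr}), $h_k$ decreases to a limit $h$. Moreover,
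$$V_n(H_n-h)=H^{(0)}-h+\sum_{k=1}^n3\cdot2^{k-1}(h_k-h).$$
Hence $H_n\to h$, and
\begin{equation}\label{lower}
H_n-h\ge\tfrac12(h_n-h)-h/V_n .
\end{equation}
For fixed $m$ we have $|N_{n-m}|/V_n\to2^{1-m}/3$ and $|N_{n-m-1}|/V_n\to2^{-m}/3$. So $\E G_{m,n}/V_n\to h_m$. Theorem 1 and the bound $\E L_n\ge V_nH_n$ now give (a).

Assume that $X$ is ergodic. By Lemma 2(c), $G_{m,n}/V_n\to h_m$ almost surely and boundedly. We estimate the other terms of (\ref{ident}). Put $K=5\log q$. We have $c_k(v)\le\sum_{u\sim v}\iota(B_{k-1}(u))$, and $\Pr\{\iota(F)>|F|\log q+t\}\le2^{-t}$ for every finite $F$. Together with (\ref{lr}), this shows that the equivariant families
$$f_k=\min\{1,\ c_k^+/(K2^k)\},\qquad e_k=c_k^-+(c_k-K2^k)^+$$
satisfy
$$|c_k|=K2^kf_k+e_k,\qquad\|e_k\|_2=O(1),\qquad\E f_k=O(h_{k-1}-h_k+2^{-k}).$$
Since $|N_{n-k}|\le2^{-k}V_n$, Lemma 1 gives
\begin{equation}\label{sandwich}
-\sum_{k>m}\bigl(Kf_k^*+2^{-k}e_k^*\bigr)\ \le\ I_n-\frac{G_{m,n}}{V_n}\ \le\ \sum_{k>m}2^{-k}e_k^* .
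\end{equation}
It also gives $\E|I_n-G_{m,n}/V_n|\le\sum_{k>m}2^{-k}\E|c_k|$, which tends to zero as $m\to\infty$. So $I_n\to h$ in $L^1$, and a subsequence converges almost surely. By Lemma 2(a), $\sum_k2^{-k}e_k^*<\infty$ almost surely, so (\ref{sandwich}) gives $\limsup I_n\le h$. Theorem 1 gives $\limsup L_n/V_n\le h$, and (\ref{barron}) gives $\liminf(L_n/V_n-I_n)\ge0$. This proves (b).

Now assume (\ref{dini}). By (\ref{lower}) and monotonicity, $\sum_k(h_k-h)/k<\infty$. Summation by parts then gives $\sum_k\E f_k\ln k<\infty$. For $0\le x\le1$ we have $x(1+\ln(1/x))\le(x+k^{-2})(1+2\ln k)$. Lemma 2(b) therefore shows that $\sum_k\E f_k^*<\infty$. Both bounds in (\ref{sandwich}) now tend to zero almost surely as $m\to\infty$. Hence $I_n\to h$, and the claim for $L_n$ follows from (b) and (\ref{barron}).

\section{Coupled Fields and Clocks}

From now on, marks are binary.

\subsection{Coupled Fields}

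A {\it scheme} consists of a set of admissible pairs $(v,k)$ with $k\ge4$, called {\it special}, together with three {\it keys} $\theta_1,\theta_2,\theta_3\in[0,1)$ for each special pair. A scheme determines a law on the markings of every admissible ball, by induction on the radius.

For radius zero or one, the law is uniform. Let $k\ge2$. By induction, the laws on the three balls $B_{k-1}(u)$, $u\sim v$, have a common marginal on $B_{k-2}(v)$. Draw the marks on $B_{k-2}(v)$ from this marginal. Each arm $A_k(v,u)$ then has a prescribed conditional law, and we couple these three laws as follows.
\begin{itemize}
\item If $(v,k)$ is not special, the arms are drawn independently.
\item If $(v,k)$ is special, list the markings of $A_k(v,v\sigma_i)$ lexicographically, ordering the vertices $w$ of the arm by the words $v^{-1}w$. Cut the circle $[0,1)$ into consecutive arcs whose lengths are the conditional probabilities of these markings. Draw a single uniform point $U$, and give the $i$-th arm the marking whose arc contains $U+\theta_i \bmod 1$.
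\end{itemize}
In both cases the new law has the prescribed marginal on each $B_{k-1}(u)$. The laws on the balls $B_n$ are therefore consistent, and they define a field with law $\mu$. The law on an admissible ball depends only on the pairs whose balls it contains.

For even $m\ge2$, the {\it shell} $D_m=B_m\setminus B_{m-2}$ is partitioned, for each $2\le k\le m$, into the arms $A_k(v,u)$ with $|v|=m-k$ and $u$ a child of $v$. Such an arm is {\it hit} if $(w,m-|w|)$ is special for some $w$ on the path from $o$ to $v$, including its ends. Otherwise the arm is {\it free}. The arms with $k=2$ are called {\it triples}.

{\bf Lemma 3.}
\begin{itemize}
\item[(a)] Given the marks on $B_{m-2}$, a free arm $A_k(v,u)$ of $D_m$ is independent of the rest of $D_m$. Its conditional law is its law given the marks on $B_{k-2}(v)$. Consequently every marking of $B_n$ has probability at most $2^{-F}$, where $F$ is the number of vertices in the free triples of $D_2,D_4,\dots,D_n$.
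\item[(b)] Let $d$ be even. Suppose that every admissible $(w,k)$ with $|w|\le d$ and $n-2d\le k\le n$ is special. Then the logarithm of the number of markings of $B_n$ with positive probability is at most $2^{1-d}V_n+d(d+2)$.
\item[(c)] Let the keys of the special pairs $(v,k)$ with $k\ge k_0$ and $B_k(v)\subset B_n$ be independent and uniform. Then the expected law on $B_n$ is the law obtained by making all these pairs nonspecial.
\end{itemize}

{\it Proof.} (a) We use induction on $|v|$. For $v=o$ the claim is the definition. Otherwise let $v'$ be the parent of $v$. The claim holds for the free arm $A_{k+1}(v',v)$, whose conditional law is thus its law given $B_{k-1}(v')$. By (T2), this is the law of the two outward arms at $(v,k)$, given $B_{k-2}(v)$ and the inward arm. Since $(v,k)$ is not special, it is the product of their two laws given $B_{k-2}(v)$. This proves the claim. A free triple is therefore uniform, and the bound $2^{-F}$ follows by multiplying over the shells.

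(b) Let $s_k(v,u)$ be the largest size of the support of $A_k(v,u)$, conditional on a marking of $B_{k-2}(v)$. The common refinement of several partitions of the circle into arcs has no more arcs than the partitions have in total. Further conditioning can only shrink a support. So if $(u,k-1)$ is special, (T2) gives
$$s_k(v,u)\le2\max_{w\sim u,\ w\ne v}s_{k-1}(u,w).$$
Let $m$ be even with $n-d<m\le n$. Apply this inequality $d$ times, starting from the three arms at the special pair $(o,m)$. We reach arms with $3\cdot2^{m-d-2}$ vertices. Hence, given $B_{m-2}$, the support of $D_m$ has logarithmic size at most $\log(3\cdot2^d)+3\cdot2^{m-d-2}\le d+2+2^{-d}|D_m|$. Sum over these shells, and add $V_{n-d}\le2^{-d}V_n$ for the remaining vertices.

(c) We average over the keys one radius at a time, from $m=n$ down to $m=k_0$. Suppose that no pair of radius greater than $m$ inside $B_n$ is special. Then $c_k=0$ for $k>m$, and Lemma 1 gives
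$$\mu(x_{B_n})=\prod_{v\in N_{n-m}}\mu(x_{B_m(v)})\Big/\prod_{u\in N_{n-m-1}}\mu(x_{B_{m-1}(u)})^2 .$$
Here the right side is read as zero if the numerator vanishes. If the numerator does not vanish, then $\mu(x_{B_n})>0$ by conditional independence, so Lemma 1 does apply. The denominator involves no key of radius $m$. Among the keys of radius $m$, the factor indexed by $v$ involves only those of $(v,m)$. For independent uniform keys, the three points $U+\theta_i$ are independent and uniform. So averaging replaces each factor by its value for a nonspecial pair, and the induction continues.

\subsection{Clocks}

A {\it clock} with parameters $d,M$ consists of a finite set $Z$ with a right action of $\Gamma$, a $\Gamma_0$-orbit $O\subset Z$, and a function $y:Z\to\{0,\dots,M-1\}$. Given $z\in O$, the vertex $v$ has {\it state} $zv$ and {\it reading} $y(zv)$. If $z$ is uniform in $O$, the states form a stationary ergodic field. An admissible pair $(v,k)$ is {\it timed} if
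$$4M\le k<6M\quad\text{and}\quad\bigl(k-y(zv)\bigr)\bmod M\in\{0,1,\dots,2d+1\}.$$
Every vertex is timed at some radius. The next lemma shows that a random path can nevertheless avoid all timed pairs.

{\bf Lemma 4.} Let $d\ge2$ be even, $M>2d$, and $0<p\le1$. There is a clock with the following properties, where $z$ is uniform in $O$.
\begin{itemize}
\item[(a)] $\log|Z|=O(M4^M)$, and the vertices of $B_{2M}$ always have distinct states.
\item[(b)] The readings are constant on $B_d$, except with probability at most $6pV_d$.
\item[(c)] Let $o=v_0,\dots,v_{2M}$ be an independent uniform nonbacktracking path. The probability that some pair $(v_i,6M-i)$ is timed is at most
$$\eta=\frac{250(d+1)}{p\ln M}.$$
\end{itemize}

{\it Proof.} Let $\sigma_i$ act on the set $B_{2M}$ by sending $v$ to $v\sigma_i$ when $v\sigma_i\in B_{2M}$, and fixing $v$ otherwise. These involutions generate a finite quotient $\bar\Gamma$ of $\Gamma$, with $|\bar\Gamma|\le V_{2M}!$. A word $w\in B_{2M}$ sends $o$ to $w$, so such words are distinct in $\bar\Gamma$.

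For $t>0$, the Fourier coefficients of $e^{-t|\omega|}$ on $[-\pi,\pi]$ are
$$\lambda_t(k)=\frac{t\,(1-(-1)^ke^{-\pi t})}{\pi(t^2+k^2)},\qquad k\in\mathbb Z .$$
They form a symmetric probability distribution, and $\lambda_t*\lambda_{t'}=\lambda_{t+t'}$. Also $1-\lambda_p(0)\le2p$, and $\lambda_{jp}(j)\ge p/(2\pi j)$ for odd $j$. Therefore
\begin{equation}\label{green}
\sum_{j=1}^{M-1}\lambda_{jp}(j)\ge\frac{p\ln M}{4\pi}.
\end{equation}
For each edge $\{\zeta,\zeta\sigma_i\}$ of the Cayley graph of $\bar\Gamma$, choose $\xi(\zeta,i)=-\xi(\zeta\sigma_i,i)$ with law $\lambda_p$, independently for different edges. Let $Z=\bar\Gamma\times\mathbb Z_M$, with
$$(\zeta,y)\sigma_i=(\zeta\sigma_i,\ y+\xi(\zeta,i)),$$
and take the second coordinate as the reading. Each $\sigma_i$ acts as an involution, so this is an action of $\Gamma$. It satisfies (a).

For the moment, let $\xi$ be random and let $z$ be uniform in all of $Z$. The readings are constant on $B_d$ except with probability at most $2pV_d$. The path in (c) uses distinct edges of the Cayley graph. So, for fixed $\ell\in\{0,\dots,2d+1\}$,
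$$W_i=6M-i-y(zv_i)-\ell \pmod M$$
is a random walk on $\mathbb Z_M$ with uniform starting point and independent increments. Extend this walk to time $3M$. Its expected number of visits to $0$ at times $1,\dots,3M$ is three. It returns to a given position after $j$ steps with probability at least $\lambda_{jp}(j)$. By the Markov property and (\ref{green}), once it visits $0$ by time $2M$, it makes on average at least $p\ln M/(4\pi)$ further visits by time $3M$. The probability of a visit at times $1,\dots,2M$ is thus at most $12\pi/(p\ln M)$. Summing over $\ell$ bounds the probability in (c) by $24\pi(d+1)/(p\ln M)$.

Finally, condition on $\xi$ and on the $\Gamma_0$-orbit $O$ of $z$. By Markov's inequality, some choice of $(\xi,O)$ makes both conditional probabilities at most three times the bounds just found. This choice satisfies (b) and (c).

\section{Failure of Almost Sure Convergence and Universality}

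{\bf Theorem 3.} Let $0<\epsilon<1$, let $\phi$ be any code for binary markings, and let $a_n>0$ tend to zero. There is a stationary ergodic binary field with the following properties.
\begin{itemize}
\item[(a)] Its entropy rate satisfies $h\ge1-\epsilon$.
\item[(b)] With probability one, there is an infinite sequence of radii along which
$$I_n\to0\qquad\text{and}\qquad L[\phi(X_{B_n})]\ge(1-\epsilon)V_n .$$
\item[(c)] $\sum_na_n|H_n-h|/n<\infty$.
\end{itemize}
In particular, $\liminf I_n=0$ and $\limsup I_n=h$ almost surely, and no code is almost surely universal.

{\it Proof.} It suffices to take $\epsilon<1/3$ and prove the theorem with $3\epsilon$ in place of $\epsilon$.

{\it Step 1: The clocks.} For $j\ge1$, put $d_j=2j$ and $p_j=2^{-j}/V_{d_j}$. We choose integers $M_j>2d_j$ in turn. Let $(Z_j,O_j,y_j)$ and $\eta_j$ be given by Lemma 4 for $d_j,M_j,p_j$. Say that a triple of a shell is {\it hit by clock $i$} if it is hit when the special pairs are the timed pairs of that clock. We require:
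\begin{itemize}
\item[(i)] $M_j\ge3M_{j-1}$ if $j>1$;
\item[(ii)] $\eta_j\le\epsilon2^{-j-1}$;
\item[(iii)] $\eta_j\sum_{n\le12M_j}a_n/n\le2^{-j}$;
\item[(iv)] for all $i<j$, all $z_i\in O_i$ and all even $m\ge2M_j$, clock $i$ hits a fraction at most $2\eta_i$ of the triples of $D_m$.
\end{itemize}
Conditions (ii) and (iii) hold for large $M_j$, because $\sum_{n\le12M}a_n/n=o(\ln M)$.

To check (iv), let $\psi_i(w)$, for even $w$, be the fraction of nonbacktracking paths $w=v_0,\dots,v_{2M_i}$ on which some $(v_l,6M_i-l)$ is timed by clock $i$. This family is equivariant, and $\E\psi_i\le\eta_i$. At least two thirds of these paths lead away from $o$. So the fraction in (iv) is at most $\frac32\Lambda_{m-6M_i}\psi_i$. By Lemma 2(c), this converges to $\frac32\E\psi_i$ for each of the finitely many $z_i\in O_i$. Hence (iv) also holds for large $M_j$.

{\it Step 2: The field.} For every $j$, every state in $Z_j$, and every radius $4M_j\le k<6M_j$, choose three keys. All keys are independent and uniform. Given $z=(z_1,z_2,\dots)\in\prod_jO_j$, declare a pair special if some clock times it. By (i), different clocks use different radii. A pair $(v,k)$ timed by clock $j$ uses the keys chosen for the state $z_jv$ and the radius $k$. Let $\mu_z$ be the law defined by this scheme.

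For fixed keys, translation by $g\in\Gamma_0$ carries $\mu_z$ to $\mu_{zg}$. So if the $z_j$ are independent and uniform in $O_j$, the mixture $P$ of the laws $\mu_z$ is stationary. The law of $\mu_z$ on $B_n$ involves only the clocks with $4M_j\le n$. By Lemma 4(a) and (i),
\begin{equation}\label{base}
\sum_{j:\,4M_j\le n}\log|Z_j|=O(n2^{n/2}).
\end{equation}

{\it Step 3: Radii with few possible markings.} Let $n_j=n_j(z)$ be the even integer with
$$n_j-2d_j-4M_j-y_j(z_j)\in\{0,1\}.$$
Then $4M_j\le n_j<6M_j$. Call $j$ {\it good} for $z$ if the readings of clock $j$ are constant on $B_{d_j}$. By Lemma 4(b) and the Borel--Cantelli lemma, almost surely all large $j$ are good. If $j$ is good, the hypothesis of Lemma 3(b) holds with $n=n_j$ and $d=d_j$.

Fix the keys. Let $\mathcal E_n$ be the union of the supports on $B_n$ of those $\mu_z$ for which $n=n_j(z)$ with $j$ good. Lemma 3(b) and (\ref{base}) give
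\begin{equation}\label{few}
|\mathcal E_n|\le2^{o(V_n)}.
\end{equation}
Almost surely, $X_{B_{n_j}}\in\mathcal E_{n_j}$ for all large $j$.

{\it Step 4: The codewords at these radii are long.} Let $L_*(x)$ be the smaller of $L[\phi(x)]$ and $L[\phi_0(x)]$. Fix $z$, $j$, and the keys of the clocks $i<j$, and put $n=n_j$. A pair $(v,k)$ timed by clock $j$ with $B_k(v)\subset B_n$ has $|v|<2M_j$. By Lemma 4(a), distinct pairs of this kind use independent keys. By Lemma 3(c), averaging over these keys gives the law on $B_n$ in which only the clocks $i<j$ are present.

For that law, (ii) and (iv) show that a fraction at least $1-\epsilon$ of the triples are free in every shell $D_m$ with $2M_j\le m\le n$. So for large $j$, Lemma 3(a) bounds the probability of each marking of $B_n$ by $2^{-(1-2\epsilon)V_n}$. At most $4\cdot2^{(1-3\epsilon)V_n}$ markings satisfy $L_*(x)<(1-3\epsilon)V_n$. Their total probability is at most $4\cdot2^{-\epsilon V_n}$, and these bounds are summable over $j$.

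By the Borel--Cantelli lemma and Fubini's theorem, we can fix the keys so that the following event has $P$-probability one:
\begin{equation}\label{event}
\text{for infinitely many $n$,}\quad X_{B_n}\in\mathcal E_n\ \text{ and }\ L_*(X_{B_n})\ge(1-3\epsilon)V_n .
\end{equation}

{\it Step 5: The block entropies of $P$.} Write $\mathsf H_z$ for entropy under $\mu_z$, and put
$$\alpha_m=\frac1{|D_m|}\,\E\sum_{u\sim o}\mathsf H_z\bigl(A_m(o,u)\mid B_{m-2}\bigr),\qquad\rho_m=2\sum_{i:\,6M_i>m}\eta_i\le\epsilon .$$
Fix an even $m$. Let $m'\ge m$ be even, with $2M_j\le m'<4M_j$ for some $j$. Partition $D_{m'}$ into arms $A_m(v,u)$. If one of these is hit, then all its triples are hit by a clock $i<j$ with $6M_i>m$. So by (iv), the arms that are hit form a fraction at most $\rho_m$ of the shell. The three edge labels occur equally often among the edges $vu$. Lemma 3(a) and stationarity therefore give
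$$\E\,\mathsf H_z(D_{m'}\mid B_{m'-2})\ge|D_{m'}|(\alpha_m-\rho_m).$$
As $j\to\infty$, these shells contain all but a vanishing fraction of $B_{4M_j-2}$. Conditioning on $z$ does not increase entropy, so $h(P)\ge\alpha_m-\rho_m$.

On the other hand, by the chain rule and (\ref{base}),
$$V_nH_n(P)\le O(n2^{n/2})+\sum_{m=2,4,\dots,n}|D_m|\,\alpha_m .$$
The shells with $m<n/2$ contain $O(2^{n/2})$ vertices, and $\rho_m$ is nonincreasing. Hence
$$H_n(P)-h(P)\le\rho_{n/2}+O(n2^{-n/2}).$$
By (iii), $\sum_na_n\rho_{n/2}/n\le2\sum_j2^{-j}$. Therefore
\begin{equation}\label{rate}
\sum_na_n\bigl(H_n(P)-h(P)\bigr)^+/n<\infty .
\end{equation}

{\it Step 6: An ergodic component.} Let $P'$ be a random $\Gamma_0$-ergodic component of $P$. For almost every $P'$, the event (\ref{event}) has $P'$-probability one. For such a $P'$, apply (\ref{barron}) with $Q_n$ uniform on $\mathcal E_n$ (and zero if $\mathcal E_n$ is empty). By (\ref{few}), the information per vertex {\it under $P'$} tends to zero along the radii in (\ref{event}). This gives (b). Since $L[\phi_0(x)]\ge L_*(x)$, Theorem 2(b) gives $h(P')\ge1-3\epsilon$, which is (a).

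Concavity of entropy gives $\E H_n(P')\le H_n(P)$. Theorem 2(a), applied to $P$ and to $P'$, gives $\E h(P')=h(P)$ by bounded convergence, because $L[\phi_0(x)]=O(V_n)$. Also $H_n(P')-h(P')\ge-1/V_n$ by (\ref{lower}). So
$$\E|H_n(P')-h(P')|\le H_n(P)-h(P)+2/V_n .$$
By (\ref{rate}), property (c) holds for almost every $P'$. Any component outside these null sets proves the theorem.

{\bf Remark.} For a stationary ergodic source of strings, almost surely no code beats the entropy rate by a fixed amount infinitely often \cite{Bar,Kie}. This converse also fails on trees. Encoding the members of $\mathcal E_n$ by their indices, and all other markings verbatim, compresses the source of Theorem 3 to $o(1)$ bits per vertex infinitely often.

The field of Theorem 3 refers to the edge labels of $\T$. Our last result removes them, and so applies to the class of fields considered by Ye and Berger. Let $\mathrm{Aut}^+$ be the group of all parity-preserving automorphisms of the unlabeled tree.

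{\bf Theorem 4.} For every $\epsilon>0$ there is a binary field, invariant and ergodic under $\mathrm{Aut}^+$, for which almost surely
$$\liminf I_n\le\tfrac12\qquad\text{and}\qquad\limsup I_n\ge1-\epsilon .$$

{\it Proof.} Let $X$ be the field of Theorem 3. Let $\kappa$ be an independent Haar-random automorphism fixing $o$, and put $X'=X\circ\kappa$.

Automorphisms fixing $o$ correspond bijectively to proper labelings of the edges by $1,2,3$, by pulling back the standard labeling. Haar measure corresponds to the random labeling that is uniform on every finite subtree, and the law of this labeling is invariant under all automorphisms. Given $g\in\mathrm{Aut}^+$, write $\kappa g=\gamma\kappa'$, where $\gamma\in\Gamma_0$ and $\kappa'$ fixes $o$. Elements of $\Gamma_0$ preserve the standard labeling, so $\kappa'$ is Haar distributed. Given $\kappa$, the field $X\circ\gamma$ has the law of $X$. Hence $X'\circ g=(X\circ\gamma)\circ\kappa'$ has the law of $X'$.

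A Borel set of markings that is invariant under $\mathrm{Aut}^+$ contains $X'$ exactly when it contains $X$. It is also $\Gamma_0$-invariant, so it has probability zero or one. Thus $X'$ is ergodic under $\mathrm{Aut}^+$.

Let $I'_n$ be the information per vertex of $X'$. The restriction of $\kappa$ to $B_n$ is uniform on a group of order $6\cdot2^{V_{n-1}-1}$. So
$$I'_n\le I_n+\frac{V_{n-1}+2}{V_n}=I_n+\tfrac12+o(1),$$
and $\liminf I'_n\le1/2$. Conditionally on $\kappa$, apply (\ref{barron}) to $X$, taking for $Q_n(x)$ the probability of $x\circ\kappa$ under the law of $X'$. This gives $I'_n\ge I_n-o(1)$ almost surely. Hence $\limsup I'_n\ge1-\epsilon$.

\section{Conclusions}

For stationary tree sources, the entropy rate exists and the grammar-based code attains it in the mean. The almost sure statements of the classical theory hold under condition (\ref{dini}), which is satisfied, for example, when $H_n-h=O((\log n)^{-1-\delta})$ for some $\delta>0$. Without such a condition, the SMB theorem, the almost sure converse, and almost sure universality all fail, even for binary marks. An almost sure compression theory for trees therefore needs some hypothesis beyond stationarity and ergodicity.

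We have treated only the tree of degree three, and only invariance under parity-preserving maps. We expect the same construction to work on every regular tree of degree at least three, but have not written this out. It would also be of interest to know whether (\ref{dini}) is the right threshold for balls in other hyperbolic groups, and for stationary trees whose shape is itself random.

\end{document}
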